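\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\kk}{\mathbf k}
\newcommand{\f}{\boldsymbol f}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\rr}{\boldsymbol r}
\newcommand{\la}{\boldsymbol\lambda}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Fields of sequences and values of Mahler functions}
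\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Philippon's lifting theorem: at a regular algebraic
point, every algebraic relation between the values of a solution of a Mahler
system is the specialisation of a functional relation of the same degree.
Nishioka's theorem is not used, and comes out as a by-product. The only
Diophantine step consists of one count of linear equations and one application
of Liouville's inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A polynomial identity between analytic functions yields a relation between
their values at any point where they are defined. The hard question is whether
the values can satisfy any other relation. For $E$-functions, the
Siegel--Shidlovskii theorem answers it at the level of transcendence degrees.
Nesterenko and Shidlovskii~\cite{NS} lifted individual relations at all but
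finitely many algebraic points, and Beukers~\cite{Be} did so at every non-zero
algebraic point that is ordinary for the differential system.
Andr\'e~\cite{An} then recovered this result by Galois theory.

Mahler's method has followed a parallel course. Let $q\ge2$ be an integer, let
$A(z)\in\mathrm{GL}_N(\Qb(z))$, and let $\f(z)$ be a column vector with
components $f_1,\dots,f_N\in\Qb[[z]]$ such that
\begin{equation}\label{eq:system}
\f(z)=A(z)\f(z^q).
\end{equation}
A point $\alpha$ with $0<|\alpha|<1$ is \emph{regular} if none of the numbers
$\alpha^{q^\ell}$, $\ell\ge0$, is a pole of $A(z)$ or of $A(z)^{-1}$. The $f_i$
are meromorphic in the open unit disc and holomorphic at regular points, see
Lemma~\ref{lem:conv} in Section~\ref{sec:conv}. The role of the
Siegel--Shidlovskii theorem is played here by a theorem of Ku.~Nishioka.

\begin{thm}[{\cite[Theorem 4.2.1]{Ni}}]\label{thm:nishioka}
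If $\alpha\in\Qb$ is regular, then
\[
\trdeg_{\Qb}\Qb(\f(\alpha))\ge\trdeg_{\Qb(z)}\Qb(z,\f(z)).
\]
\end{thm}

Our purpose is to give a simple proof of the following lifting theorem, the
main result of Philippon's paper~\cite[Th\'eor\`eme 1.3]{Ph}. Its last
assertion was added by Adamczewski and
Faverjon~\cite[Th\'eor\`eme 1.4]{AF17}. We write $X=(X_1,\dots,X_N)$, viewed as
a column.

\begin{thm}\label{thm:lifting}
Let $\alpha\in\Qb$ be regular and let $P\in\Qb[X]$ satisfy $P(\f(\alpha))=0$.
There is a polynomial $Q\in\Qb[z,X]$ such that
\[
Q(z,\f(z))=0,\qquad Q(\alpha,X)=P(X),\qquad \deg_XQ=\deg P .
\]
If $P$ is homogeneous, $Q$ can be taken homogeneous in $X$.
\end{thm}

Two routes to this theorem are known. The first starts from
Theorem~\ref{thm:nishioka}, which Nishioka proved by means of Nesterenko's
elimination theory. Philippon adds difference Galois theory and a
specialisation theorem of Krull. The Galois theory was removed in~\cite{AF17},
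while Nagy and Szamuely~\cite{NSz} gave a general Galois-theoretic framework
for such deductions.

The second route, due to Adamczewski and Faverjon~\cite{AF23}, is the simplest
complete proof we know of, and the closest to ours. It studies the ideal of
polynomials vanishing at the points
$\bigl(\alpha^{q^\ell},A(\alpha)\cdots A(\alpha^{q^{\ell-1}})\bigr)$ for large
$\ell$. Dimension estimates modulo this ideal provide an auxiliary function.
The Nullstellensatz provides a ``relation matrix'' of algebraic functions,
which is used to deform these points analytically. The auxiliary function is
then bounded through Taylor expansions along the deformation. This is the
one-variable form of the method of~\cite{AF20}. For recent work in several
variables see Brechler~\cite{Br} and Nishioka, Tanaka and Tanuma~\cite{NTT}.
The latter paper, of which we have seen only extracts, simplifies the case of a
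single transformation by means of a new vanishing theorem.

\medskip

From~\cite{AF23} we keep this sequence of points, and the classical scheme,
going back to Mahler, of playing an auxiliary function against Liouville's
inequality. But we treat sequences as elements of a field
(Section~\ref{sec:fields}). This field contains a field $\MM$ of convergent
series, evaluated along $(\alpha^{q^\ell})_\ell$, and a field $\HH$ of
sequences of height $O(q^\ell)$. In Section~\ref{sec:aux} we show that
\emph{elements of $\HH$ which are algebraically dependent over $\MM$ are
already algebraically dependent over $\Qb(z)$}.

This statement does not involve the system~\eqref{eq:system}. It only asks us
to turn one analytic equation into one polynomial equation, and we do this by
truncating a suitable multiple of the analytic equation. There is no ideal to
work modulo, no relation matrix and no deformation.
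Theorem~\ref{thm:lifting} follows in Section~\ref{sec:reg}, as
Corollary~\ref{cor:lifting}, and so does Theorem~\ref{thm:nishioka}. We assume
only the existence of an ultrafilter and the first properties of heights, field
extensions and algebraic functions.

\medskip

The invertibility of the matrices $A(\alpha^{q^\ell})$ enters only in the last
step. For this reason we also obtain, in Section~\ref{sec:lin}, the following
statement, which contains Th\'eor\`emes 1.4 and 1.5 of~\cite{Ph}. No removal of
singularities is needed. A more general result is proved
in~\cite[Th\'eor\`eme 1.7]{AF17}.

\begin{thm}\label{thm:linear}
Let $\kk\subset\C$ be a number field such that $A(z)\in\mathrm{GL}_N(\kk(z))$
and $\f(z)\in\kk[[z]]^N$. Let $\alpha\in\kk$, $0<|\alpha|<1$, be such that no
$\alpha^{q^\ell}$ is a pole of $A(z)$, and let $1\le s\le N$. If
$f_1(\alpha),\dots,f_s(\alpha)$ are linearly dependent over $\Qb$, they are
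linearly dependent over $\kk$.
\end{thm}

\section{Fields of sequences}\label{sec:fields}

We fix $\alpha\in\Qb\subset\C$ with $0<|\alpha|<1$, and put
\[
K=\Qb(z),\qquad \alpha_\ell=\alpha^{q^\ell},\qquad
A_\ell(z)=A(z)A(z^q)\cdots A(z^{q^{\ell-1}}),
\]
so that $\f(z)=A_\ell(z)\f(z^{q^\ell})$. Degrees of polynomials in a group of
variables are total degrees.

The absolute logarithmic height of a tuple (or matrix) $\x=(x_1,\dots,x_n)$
with entries in a number field of degree $\delta$ is
\[
h(\x)=\frac1\delta\sum_v\delta_v\log\max(1,|x_1|_v,\dots,|x_n|_v),
\]
where $v$ runs over the places of the field and $\delta_v$ is the local degree,
see~\cite[Chapter 3]{Wa}. Clearly $\max_i h(x_i)\le h(\x)\le\sum_i h(x_i)$. For
a polynomial $S$ over $\Qb$ and for $N\times N$ matrices $B,B'$, the triangle
inequality at each place gives
\begin{equation}\label{eq:height}
\begin{aligned}
h(S(\x))&\le(\deg S)\,h(\x)+O_S(1),\\
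h(BB')&\le h(B)+h(B')+\log N.
\end{aligned}
\end{equation}
For $x\ne0$ in a number field of degree $\delta$, the product formula gives
$h(1/x)=h(x)$, whence Liouville's inequality
\begin{equation}\label{eq:liouville}
-\delta h(x)\le\log|x|\le\delta h(x).
\end{equation}

Fix a non-principal ultrafilter on $\N$, and say that a property holds for
\emph{almost all} $\ell$ if the set where it holds belongs to the ultrafilter.
Such sets are infinite, are stable under finite intersections, and include the
cofinite sets. Let $\Omega$ be the ring of complex sequences $(x_\ell)$,
defined for large $\ell$, two sequences being identified when they agree for
almost all $\ell$. A sequence is either zero for almost all $\ell$ or non-zero
for almost all $\ell$, so $\Omega$ is a field. It contains $\C$ as the constant
sequences. We use two other subfields, both containing $K$.

\begin{itemize}
\item Let $\MM$ be the field of Laurent series $g\in\Qb((z))$ which converge in
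a punctured neighbourhood of $0$ and whose coefficients generate a number
field. The map $g\mapsto(g(\alpha_\ell))_\ell$ is a homomorphism of fields, by
which we identify $\MM$ with a subfield of $\Omega$. In particular $z$ is the
sequence $(\alpha_\ell)$.

\item Let $\HH\subset\Omega$ be the set of classes of the sequences $(x_\ell)$
whose terms generate a number field and satisfy $h(x_\ell)=O(q^\ell)$. We
always represent elements of $\HH$ by such sequences. By~\eqref{eq:height} and
the equality $h(1/x)=h(x)$, the set $\HH$ is a field. It contains $\Qb$ and
$z$, hence $K$.
\end{itemize}

\begin{rem}
Embedding a function field into an ultrapower by evaluation at a sequence of
points is a device familiar from the work of Robinson and Roquette~\cite{RR}.
Values of general convergent series along sequences of controlled height were
studied by Corvaja and Zannier~\cite{CZ}, by means of the subspace theorem and
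with applications to Mahler's method.
\end{rem}

\section{Auxiliary polynomial}\label{sec:aux}

The following proposition is the Diophantine part of the proof.

\begin{prop}\label{prop:free}
If $y_1,\dots,y_m\in\HH$ are algebraically dependent over $\MM$, they are
algebraically dependent over $K$.
\end{prop}

\begin{proof}
Put $Y=(Y_1,\dots,Y_m)$ and $\x_\ell=(\alpha_\ell,y_{1,\ell},\dots,y_{m,\ell})$.
By assumption there is a non-zero $G(z,Y)\in\MM[Y]$, of degree $e$ in $Y$ say,
such that $G(\x_\ell)=0$ for almost all $\ell$. Let $\kk$ be a number field, of
degree $\delta$, containing all the coefficients of the series occurring in $G$
and the coordinates of all the $\x_\ell$. Write $\kk\{z\}$ for the ring of
convergent power series over $\kk$. After multiplying $G$ by a power of $z$, we
may assume that
\[
G\in\kk\{z\}[Y],\qquad G(0,Y)\ne0 .
\]
Choose $c>0$ with $h(\x_\ell)\le cq^\ell$ for all $\ell$, and then an integer
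$t\ge2$ with
\begin{equation}\label{eq:t}
t\log|\alpha|<-3\delta c .
\end{equation}

Given $n\ge e$, we look for a non-zero $U\in\kk[z,Y]$, with $\deg_zU<tn$ and
$\deg_YU\le n-e$, such that $UG$ has no term in $z^j$ for $n\le j<tn$. This is
a homogeneous linear system over $\kk$ with
\[
tn\binom{n-e+m}{m}\ \text{unknowns}\qquad\text{and}\qquad
(t-1)n\binom{n+m}{m}\ \text{equations}.
\]
The ratio of these two numbers tends to $t/(t-1)>1$ as $n\to\infty$. We may
therefore fix $n$ and a solution $U\ne0$. Then
\[
UG=S+z^{tn}W,
\]
where $S\in\kk[z,Y]$ and $W\in\kk\{z\}[Y]$ have degree at most $n$ in $Y$, and
$\deg_zS<n$. Since $G(0,Y)\ne0$, we have $\ord_z(UG)=\ord_zU<tn$. Hence
$S\ne0$.

For almost all $\ell$ we have $S(\x_\ell)=-\alpha_\ell^{tn}W(\x_\ell)$. The
coefficients of $W$ are bounded near $z=0$, and
$|y_{i,\ell}|\le\exp(\delta cq^\ell)$ by~\eqref{eq:liouville}. For these $\ell$
it follows that
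\[
\log|S(\x_\ell)|\le(t\log|\alpha|+\delta c)\,nq^\ell+O(1),
\]
with an implied constant independent of $\ell$. On the other hand,
$S(\x_\ell)\in\kk$ and $\deg S\le2n$. Whenever $S(\x_\ell)\neq0$,
\eqref{eq:height} and~\eqref{eq:liouville} thus give
\[
\log|S(\x_\ell)|\ge-2\delta c\,nq^\ell-O(1).
\]
By~\eqref{eq:t} these two bounds are incompatible for large $\ell$. So
$S(\x_\ell)=0$ for almost all $\ell$, that is, $S(z,y_1,\dots,y_m)=0$ in
$\Omega$.
\end{proof}

\section{Regularity and lifting}\label{sec:reg}

Let $F=K(f_1,\dots,f_N)$. By Lemma~\ref{lem:conv}, this is a subfield of $\MM$.
To pass from algebraic to linear dependence, we need to know that the extension
$F/K$ is regular.

\begin{lem}\label{lem:regular}
The field $K$ is algebraically closed in $F$.
\end{lem}

\begin{proof}
Let $L$ be the algebraic closure of $K$ in $F$, and $\uu$ a transcendence basis
of $F/K$. As $\uu$ is algebraically independent over $L$, elements of $L$ that
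are linearly independent over $K$ remain so over $K(\uu)$. Hence
$[L:K]\le[F:K(\uu)]<\infty$, and $L=K[\theta]$ for some $\theta$. Let
$\Sigma\subset\C$ be the finite set consisting of $0$, the poles of the
coefficients of the minimal polynomial of $\theta$, and the zeros of its
discriminant. Then $\theta$, and with it every element of $L$, continues
meromorphically along every path in $\C\setminus\Sigma$ starting near $0$. In
particular, an element of $L$ which is meromorphic in an open disc centred at
$0$ extends meromorphically across every boundary point outside $\Sigma$.

Let $g\in L$. Since $\f(z^q)=A(z)^{-1}\f(z)$, the series $g(z^{q^\ell})$ lie in
$F$, and so in $L$ because they are algebraic. Suppose that $g$ does not extend
meromorphically to $\C$. The largest disc centred at $0$ in which $g$ is
meromorphic then has a boundary point $\beta\ne0$ across which $g$ does not
extend meromorphically. The map $z\mapsto z^{q^\ell}$ is locally invertible
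away from $0$, so $g(z^{q^\ell})$ extends across none of the $q^\ell$ roots of
$z^{q^\ell}=\beta$. All these roots must lie in $\Sigma$, which is absurd for
large $\ell$.

Thus $g$ is meromorphic in $\C$. Choose a non-zero $a\in\Qb[z]$ such that $ag$
is integral over $\Qb[z]$. Then $ag$ is entire and of polynomial growth, so it
is a polynomial. Its coefficients are algebraic, whence $g\in K$.
\end{proof}

\begin{prop}\label{prop:disjoint}
Every linear relation over $\HH$ between finitely many elements of $F$ is an
$\HH$-linear combination of linear relations over $K$ between these elements.
\end{prop}

\begin{proof}
Comparing the dimensions of the two spaces of relations, we see that it
suffices to show that elements $g_1,\dots,g_n\in F$ which are linearly
independent over $K$ remain so over $\HH$. Take a counterexample with $n$
minimal:
\begin{equation}\label{eq:minimal}
y_1g_1+\dots+y_ng_n=0,\qquad \y=(y_1,\dots,y_n)\in\HH^n,\quad y_1=1 .
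\end{equation}

Suppose that some $y_i$ is transcendental over $K$, and choose a transcendence
basis $\uu$ of $K(\y)/K$ with $u_1=y_i$. By Proposition~\ref{prop:free}, $\uu$
is algebraically independent over $F$. The $F$-linear derivation
$\partial=\partial/\partial u_1$ of $F(\uu)$ extends to the finite extension
$F(\y)$. Differentiating the minimal equation of $y_j$ over $K(\uu)$ shows that
$\partial y_j\in K(\y)\subset\HH$. As $\partial y_1=0$ and $\partial y_i=1$,
applying $\partial$ to~\eqref{eq:minimal} gives a shorter non-trivial relation
over $\HH$, contrary to the choice of $n$.

So all the $y_j$ are algebraic over $K$. Their traces from $F(\y)$ to $F$,
being sums of conjugates, are also algebraic over $K$, and hence lie in $K$ by
Lemma~\ref{lem:regular}. Taking the trace of~\eqref{eq:minimal} gives
$\sum_j\Tr(y_j)g_j=0$ with $\Tr(y_1)=[F(\y):F]\ne0$. This contradicts the
independence of the $g_j$ over $K$.
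\end{proof}

\begin{rem}
Lemma~\ref{lem:regular} is due to Philippon~\cite[Lemme 4.2]{Ph}. That $L/K$ is
finite for an elementary reason was observed in~\cite[\S2]{AF17}, and the count
of singularities is a variant of the classical proof that algebraic Mahler
functions are rational, cf.~\cite[Theorem 5.1.7]{Ni}.
Proposition~\ref{prop:disjoint} says that $F$ and $\HH$ are linearly disjoint
over $K$. Its deduction from Proposition~\ref{prop:free} and
Lemma~\ref{lem:regular} is an instance of a standard
fact~\cite[Chapter VIII, Theorem 4.12]{La}, proved above for completeness. The
same fact is applied to fields of values in~\cite{AF26}.
\end{rem}

We can now lift a relation, after moving it to a suitable point $\alpha_\ell$.

\begin{prop}\label{prop:lift}
Assume that no $\alpha_\ell$ is a pole of $A(z)$. Let $P\in\Qb[X]$, of degree
$d$, satisfy $P(\f(\alpha))=0$. There exist $\ell\in\N$ and $R\in\Qb[z,X]$,
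with $\deg_XR\le d$, such that
\[
R(z,\f(z))=0\qquad\text{and}\qquad R(\alpha_\ell,X)=P(A_\ell(\alpha)X).
\]
If $P$ is homogeneous, $R$ can be taken homogeneous of degree $d$ in $X$.
\end{prop}

\begin{proof}
The matrices $A(\alpha_j)$ have their entries in a fixed number field and have
height $O(q^j)$. By~\eqref{eq:height},
\[
h(A_\ell(\alpha))\le\sum_{j<\ell}\bigl(h(A(\alpha_j))+\log N\bigr)=O(q^\ell).
\]
The sequence $(A_\ell(\alpha))_\ell$ therefore defines a matrix $A_\infty$ with
entries in $\HH$. The equalities $\f(\alpha)=A_\ell(\alpha)\f(\alpha_\ell)$ of
Lemma~\ref{lem:conv} become
\begin{equation}\label{eq:infty}
\f(\alpha)=A_\infty\f(z)\quad\text{in }\Omega^N .
\end{equation}
So the polynomial $P(A_\infty X)\in\HH[X]$ vanishes at $\f(z)$. Apply
Proposition~\ref{prop:disjoint} to the monomials in $f_1,\dots,f_N$ of degree
at most $d$, or of degree exactly $d$ if $P$ is homogeneous. We get a finite
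sum
\[
P(A_\infty X)=\sum_j\eta_jR_j(z,X),\qquad\eta_j\in\HH,
\]
where the $R_j\in K[X]$ involve only monomials of those degrees and satisfy
$R_j(z,\f(z))=0$. Absorbing denominators into the $\eta_j$, we may assume that
$R_j\in\Qb[z,X]$. This identity amounts to finitely many equalities in
$\Omega$, so that
\[
P(A_\ell(\alpha)X)=\sum_j\eta_{j,\ell}R_j(\alpha_\ell,X)
\]
for almost all $\ell$. Fix one such $\ell$ and take
$R=\sum_j\eta_{j,\ell}R_j$.
\end{proof}

It remains to return from $\alpha_\ell$ to $\alpha$, which we do by the
substitution used in~\cite[Corollaire 4.5]{Ph}. This establishes
Theorem~\ref{thm:lifting}, the case $P=0$ being trivial.

\begin{cor}\label{cor:lifting}
Assume that $\alpha$ is regular. Every $P\in\Qb[X]$ of degree $d$ vanishing at
$\f(\alpha)$ is of the form $Q(\alpha,X)$, where $Q\in\Qb[z,X]$ has degree $d$
in $X$, is homogeneous in $X$ if $P$ is, and satisfies $Q(z,\f(z))=0$.
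\end{cor}

\begin{proof}
Take $\ell$ and $R$ as in Proposition~\ref{prop:lift}. As $\alpha$ is regular,
the entries of $A_\ell(z)^{-1}$ have a common denominator $\Delta\in\Qb[z]$
with $\Delta(\alpha)=1$. Put
\[
Q(z,X)=\Delta(z)^d\,R\bigl(z^{q^\ell},A_\ell(z)^{-1}X\bigr)\in\Qb[z,X].
\]
Then
\begin{align*}
Q(z,\f(z))&=\Delta(z)^dR\bigl(z^{q^\ell},\f(z^{q^\ell})\bigr)=0,\\
Q(\alpha,X)&=R\bigl(\alpha_\ell,A_\ell(\alpha)^{-1}X\bigr)=P(X).
\end{align*}
We have $\deg_XQ\le d$, with equality because $Q$ specialises to $P$. Finally,
$Q$ is homogeneous in $X$ when $R$ is.
\end{proof}

\begin{rem}
Several solution vectors of~\eqref{eq:system} can be treated at once by using a
block-diagonal system. Theorem~\ref{thm:nishioka} also follows from what
precedes. By Proposition~\ref{prop:disjoint}, elements of $F$ that are
algebraically independent over $K$ remain so over $\HH$. If $\alpha$ is
regular, $A_\infty$ is invertible and~\eqref{eq:infty} gives
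$\HH(\f(z))=\HH(\f(\alpha))$. Hence
\[
\trdeg_KF\le\trdeg_{\HH}\HH(\f(\alpha))\le\trdeg_{\Qb}\Qb(\f(\alpha)).
\]
\end{rem}

\section{Linear independence}\label{sec:lin}

Proposition~\ref{prop:lift} allows the matrices $A(\alpha_\ell)$ to be
singular. Combining it with the usual descent on coefficients, as
in~\cite[\S5]{Ph} and~\cite{AF17}, we obtain Theorem~\ref{thm:linear}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\la=(\lambda_1,\dots,\lambda_s,0,\dots,0)\in\Qb^N$ be a non-zero row
vector with $\la\f(\alpha)=0$. Proposition~\ref{prop:lift}, applied to the
linear form $\la X$, gives an integer $\ell$ and a row vector
$\rr\in\Qb[z]^N$ such that
\[
\rr(z)\f(z)=0,\qquad\rr(\alpha_\ell)=\la A_\ell(\alpha).
\]
Choose a $\kk$-linear map $\Qb\to\kk$ which does not kill all the $\lambda_i$,
and apply it to the coefficients of $\la$ and $\rr$ to obtain $\la'\neq0$ and
$\rr'$. Since $\f$, $\alpha_\ell$ and $A_\ell(\alpha)$ are defined over $\kk$,
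both equalities hold for $\la'$ and $\rr'$. Thus
\[
\la'\f(\alpha)=\la'A_\ell(\alpha)\f(\alpha_\ell)
=\rr'(\alpha_\ell)\f(\alpha_\ell)=0,
\]
which is a non-trivial relation over $\kk$ between
$f_1(\alpha),\dots,f_s(\alpha)$.
\end{proof}

\section{Convergence}\label{sec:conv}

We finish with the classical properties of the series $f_i$ that were used
above, cf.~\cite[Lemme 6.1]{Ph}. Their proof depends on nothing that precedes.

\begin{lem}\label{lem:conv}
The coefficients of $f_1,\dots,f_N$ generate a number field. These series
converge near $0$ and extend meromorphically to the open unit disc. If no
$\alpha_\ell$ is a pole of $A(z)$, they are holomorphic at every $\alpha_\ell$,
and $\f(\alpha)=A_\ell(\alpha)\f(\alpha_\ell)$.
\end{lem}

\begin{proof}
Write $A(z)=\sum_{j\ge-p}B_jz^j$, with $p\ge0$, and
$\f(z)=\sum_{i\ge0}\cc_iz^i$. The system~\eqref{eq:system} reads
\[
\cc_n=\sum_{j+qi=n}B_j\cc_i .
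\]
For $n>p$, only indices $i\le(n+p)/q<n$ occur on the right. A number field over
which $A(z)$ and $\cc_0,\dots,\cc_p$ are defined thus contains the coordinates
of all the $\cc_n$.

Fix a norm on $\C^N$ and the associated operator norm, and choose $0<\rho<1$
with $\sum_j\|B_j\|\rho^j<\infty$. For $n>p$ we have
\[
\|\cc_n\|\rho^n\le\varepsilon_n\max_{i<n}\|\cc_i\|\rho^i,
\qquad\text{where}\quad
\varepsilon_n=\sum_{j+qi=n}\|B_j\|\rho^{j}\rho^{(q-1)i}.
\]
The series $\sum_n\varepsilon_n$ converges, so $\varepsilon_n\le1$ for large
$n$. Hence $\|\cc_n\|\rho^n$ is bounded, and $\f$ converges for $|z|<\rho$.

The identity $\f(z)=A_\ell(z)\f(z^{q^\ell})$ now extends $\f$ meromorphically
to the disc $|z|<\rho^{1/q^\ell}$, for every $\ell$. It also shows that $\f$ is
holomorphic at any point $\xi$ of the unit disc such that no $\xi^{q^j}$,
$j\ge0$, is a pole of $A(z)$. The last assertion follows on evaluating this
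identity at $\alpha$.
\end{proof}

\end{document}
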